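# Determining every atom of an amorphous solid from a tilt series with a missing wedge

Claude

*Autonomous unpublished manuscript*

**Atomic electron tomography has produced three-dimensional (3D) atomic models of amorphous solids, beginning with a metallic glass in which an estimated 97.37% of the atoms were identified, in three chemical classes, with a precision of 21 pm[1]. Such accuracies are estimated by simulating particular models. They do not exclude other structures that fit the same images, and their reach is disputed[2,3]. Here we prove, for linear imaging with counting noise, that a tilt series over ±69.3° determines every atom of any structure whose atoms are at least a distance δ apart. For a particle of diameter D, it suffices that the probe transfers spatial frequencies up to 20/δ and that the tilt step is at most 15° × δ/D. The structural error is then bounded by the image error, with an explicit constant that does not depend on the number of atoms. At a fluence that grows, for a given image intensity, only logarithmically with particle size, all atoms are found and all elements with distinct cross-sections are told apart, with high probability. The required resolution is within a factor of 2.6 of the best possible, the uniform tilt step within a factor of four, and the fluence within a constant factor. These results show how to design a tilt series whose interpretation does not depend on the kind of disorder in the sample.**

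Atomic electron tomography (AET) recovers atomic coordinates without assuming crystallinity[4]. Yang et al. applied it to an eight-element glass of 18,356 atoms[1], and monatomic amorphous samples followed[5]. Ptychography[6] and direct fitting of atoms[7-9] have since extended the method. Busch et al. argued from simulations that fluence and sampling severely restrict AET of amorphous particles[2]. Liao et al. improved the workflow and, for simulated amorphous CoPdPt, identified 95.1% of Co, 99.0% of Pd and 100% of Pt atoms with precisions of 29, 12 and 6 pm[3]. Each of these studies evaluates particular structures. The existing recovery theorems cover other situations. Some need the sources to be resolved within individual projections[10], or need a number of projections proportional to the sparsity of the object[11]. Others assume a full ball or cube of low frequencies[12-15], which the missing wedge removes. Here, we give what is to our knowledge the first guarantee that holds for every densely packed structure, at a fixed resolution, from finitely many noisy images with a missing wedge. The work is theoretical and reports no new experiment or simulation.

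**Determining the 3D atomic positions with a missing wedge**

A *structure* X consists of atoms at positions $\mathbf r_j=(x_j,y_j,z_j)$ with scattering cross-sections $a_j>0$. The atoms are at least δ apart and lie in a ball B of diameter D centred at the origin. Their number is unknown. As D is only an upper bound on the size, we take $D\ge15\delta$.

The sample is tilted about the y-axis through all angles $\theta_m=m\pi/n$ with $|\theta_m|\le\alpha$, where $\arctan\sqrt7\le\alpha<90^\circ$. The lower limit is 69.3°. This gives $M\le n$ images

$$I_m(u,y)=\beta_m(u,y)+\sum_j a_j\,g(u-x_j\cos\theta_m-z_j\sin\theta_m,\;y-y_j).\tag{1}$$

Here $\beta_m\ge0$ is a known background, and $g\ge0$ is the square-integrable image of one atom, with $\int g=1$. Frequencies are in radians per unit length. We assume

$$n\ge 12D/\delta,\qquad g_0=\min_{|k|\le20/\delta}|\hat g(k)|>0.\tag{2}$$

To compare two structures X and X′, we give each atom the number $\rho=\min(1,\ell/\delta)$, where ℓ is its distance to the nearest atom of the other structure. Two atoms, one from each structure, form a *pair* if they are less than δ/2 apart. An atom belongs to at most one pair. We define

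$$d^2=\sum_{\text{atoms of }X\text{ and }X'}(a\rho)^2+\sum_{\text{pairs}}\Big(\frac{a-a'}{2}\Big)^2,\tag{3}$$

and let $d_\infty$ be the largest of the numbers $a\rho$ and $|a-a'|/2$. These distances count displaced, missing, spurious and misclassified atoms. They vanish only if X = X′.

**Theorem 1.** *Under conditions (2), any two structures satisfy*

$$d^2\le\frac{\Gamma\delta^2}{128\,n}\sum_m\|I_m-I'_m\|_2^2,\tag{4}$$

*where Γ, defined in equation (15), depends only on the probe in units of δ. For a Gaussian probe with standard deviation at most 0.15δ, Γ ≤ 750, so that Γ/128 < 6.*

The inequality is global: X′ need not be close to X or have the same number of atoms. The missing wedge therefore hides no atomic rearrangement, however large the particle.

The proof builds on Ingham's method of compactly supported kernels[16,17]. Its closest precedents are the stability and Cramér–Rao bounds of Diederichs, Hockmann and Kunis for complete low-pass data[13-15]. We construct a kernel whose Fourier transform is non-positive throughout the wedge, and control the interaction between the two structures by a sphere-packing bound (Methods). Smaller tilt ranges are also covered, at the price of finer resolution and sampling.

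The tilt range used by Yang et al., −69.4° to +72.6°, meets our hypothesis. So does their nominal aperture: 25 mrad at 200 kV passes frequencies up to 12.5 Å⁻¹, and their 2 Å exclusion distance gives 20/δ = 10 Å⁻¹. Their tilt step does not. For D = 9 nm and δ = 2.3 Å, conditions (2) call for a step of 0.38°, or 361 images instead of 55, over which the total fluence is divided.

**Locating and identifying every atom**

Let F be the total fluence. We model the counts in the images as independent Poisson processes with intensities $(F/M)I_m$, and let b be an upper bound on the $I_m$. The cross-sections belong to a known finite list. Let γ be the smallest difference between two members of this list, with zero included to represent a vacancy. We form a filtered back-projection of the counts and choose the structure $\hat X$ that fits it best (Methods).

**Theorem 2.** *There is an absolute constant C with the following property. Assume (2), let $0<\varepsilon<1$, put $L=\ln[(D/\delta)^3/\varepsilon]$, and let $F\ge L/(b\delta^2)$. For every structure X, with probability at least 1 − ε,*

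$$d_\infty(X,\hat X)\le\frac{C\delta}{g_0}\sqrt{\frac{bL}{F}}.\tag{5}$$

*If also $F>4C^2\delta^2bL/(g_0\gamma)^2$, then on this event the atoms of $\hat X$ and X correspond one to one, every element is correct, and each atom j is located to within $(C\delta^2/g_0a_j)\sqrt{bL/F}$.*

The theorem controls the worst atom, which a root-mean-square precision does not. It also allows any number of elements. Within model (1), separating Co from Ni, or Ir from Pt, is a matter of fluence, with a cost proportional to $\gamma^{-2}$.

We have not evaluated C, but the standard uncertainties of least-squares refinement can be bounded explicitly. For the Gaussian probe of Theorem 1, with all coordinates and cross-sections refined together, the linearized uncertainties of every atom obey

$$\sigma(\mathbf r_j)\le1.33\,\frac{\delta^2}{a_j}\sqrt{\frac bF},\qquad \sigma(a_j)\le2.5\,\delta\sqrt{\frac bF},\tag{6}$$

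where $\sigma(\mathbf r_j)$ is the 3D root-mean-square error (Methods). As an illustration, take δ = 2.3 Å, a probe of full width 0.8 Å at half maximum, and the fluence of ref. 1, 9.5 × 10⁵ e Å⁻². With an assumed b = 0.25, the bound is 18 pm for $a_j=0.02$ Å² and 7 pm for $a_j=0.05$ Å², whatever the arrangement of the other atoms.

**The limits of resolution, tilt step and fluence**

None of the three requirements can be relaxed by more than a constant factor.

**Theorem 3.**

*(i) Suppose that $\hat g$ vanishes for $|k|>K$, where $K<2\pi\sqrt{3/2}/\delta\approx7.7/\delta$. Then, whatever the tilt angles, $d/\max_m\|I_m-I'_m\|_2$ has no upper bound independent of D.*

*(ii) If $2\le n\le3D/\delta$, there are two structures with identical images at all angles $m\pi/n$, for every probe, although each atom of one is at least δ/2 from all atoms of the other.*

*(iii) Let the images of X be at least $b_0$ everywhere, for any choice of tilt angles. Suppose that each of $N_0>4$ atoms can be exchanged for an element whose cross-section differs by γ. Any method that identifies all atoms with probability at least 1/2, in each of the $N_0$ resulting structures, needs*

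$$F\ge\frac{b_0\ln(N_0/4)}{2\gamma^2\|g\|_2^2}.$$

*Suppose instead that each of these atoms has cross-section a and room to move by 3s, where s < δ/5. To locate all atoms to within s, in the same sense, any method needs*

$$F\ge\frac{b_0\ln(N_0/4)}{18a^2s^2\|\nabla g\|_2^2}.$$

When the images lie between b/2 and b and $N_0$ is of order $(D/\delta)^3$, part (iii) matches Theorem 2 in its dependence on intensity, size, contrast and precision.

Part (ii) uses the classical pair of interlaced regular polygons[18]. Together with Theorem 1, it shows that the worst-case tilt step has the form of Crowther's criterion[19], with the interatomic distance as the relevant length. A uniform step of 2.65°, close to the mean step of ref. 1, admits an ambiguous ring of 68 atoms only 5 nm across when δ = 2.3 Å. Such a ring is very special, and it is no evidence against the published model. It does show that, with this step, success on simulated glasses cannot become a guarantee for all structures.

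**Outlook**

The accuracy of AET for amorphous solids has so far been assessed one model at a time. We have shown that a minimum interatomic distance is enough structural information to recover all atoms and all elements, and we have determined the cost up to constant factors.

The guarantee has definite limits. Model (1) assumes aligned images, known and equally spaced angles, a common image shape for all elements, and a sample that does not change. It omits pixelation, multiple scattering and finite depth of focus. Theorem 2 concerns a global best fit, and we do not claim that current algorithms always find it. However, Theorem 1 and equation (18) bound the error of any candidate model in terms of its misfit, however the model was obtained. Extending these inequalities to multiple scattering is the next step towards certifying experimental coordinates.

## METHODS

**Conventions.** We set δ = 1 and $\hat h(k)=\int h\,e^{-ik\cdot\mathbf r}$. The letter C denotes absolute constants that may change from line to line. Let f be the measure with mass $a_j$ at $\mathbf r_j$, define f′ likewise, and put μ = f − f′. By the Fourier slice theorem, the transform of $I_m-I'_m$ at $(t,k_y)$ is $\hat g(t,k_y)\,\hat\mu(k(\theta_m))$, where $k(\theta)=(t\cos\theta,k_y,t\sin\theta)$.

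Comparing volumes shows that a structure has at most $N_*=(D+1)^3$ atoms, so (3) has at most $3N_*$ terms. For a smooth function ξ on B, a pair contributes at most $|a-a'|\sup|\xi|+a\rho\sup|\nabla\xi|$ to $|\int\xi\,d\mu|$. An unpaired atom has ρ ≥ 1/2 and contributes at most $2a\rho\sup|\xi|$. Hence

$$\Big|\int\xi\,d\mu\Big|\le\max\{2\sup|\xi|,\ \sup|\nabla\xi|\}\;\min\{\sqrt{3N_*}\,d,\ 3N_*d_\infty\}.\tag{7}$$

**A kernel adapted to the missing wedge.** For $0\le r\le1$ and $i=0,\dots,3$, define

$$A_i(r)=\frac{315}{128}\int_r^1(1-v^2)^4\,\frac{(v^2-r^2)^i}{2^i\,i!}\,dv,\qquad A_{-1}(r)=\frac{315}{128}\frac{(1-r^2)^4}{r}.$$

All these functions are set to zero for r > 1. They satisfy $A_i'=-rA_{i-1}$. Integration gives $A_3(0)=1/6864$ and

$$\begin{aligned}
128A_0&=(1-r)^5(128+325r+345r^2+175r^3+35r^4),\\
1408A_1&=(1-r)^6(64+384r+640r^2+515r^3+210r^4+35r^5),\\
18304A_2&=(1-r)^7(48+336r+928r^2+1120r^3+720r^4+245r^5+35r^6).
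\end{aligned}\tag{8}$$

Put $\Phi(\mathbf r)=A_3(|\mathbf r|)$. The function $A_0(r)$ is the fraction of volume shared by two nine-dimensional balls of unit diameter with centres r apart, known as Euclid's hat[20]. Each ball has volume π⁴/15120. Integrating out two coordinates turns $A_i$ into $2\pi A_{i+1}$, so integrating out six gives $(2\pi)^3\Phi$. Therefore

$$\hat\Phi(k)=\frac{\pi}{120960}\Lambda(|k|/2)^2\ge0,\qquad 
\Lambda(x)=\frac{945\,[(x^4-45x^2+105)\sin x+(10x^3-105x)\cos x]}{x^9}.\tag{9}$$

Here Λ is the transform of the nine-dimensional unit ball, proportional to $x^{-9/2}J_{9/2}(x)$ and normalized by Λ(0) = 1. We define the kernel Ψ by

$$\hat\Psi=P\hat\Phi,\qquad P(k)=k_x^2\Big(1-\frac{|k|^2}{400}\Big)-\frac{k_z^2}{7}.$$

The polynomial P can be positive only in

$$U=\{|k|<20,\ |k_z|<\sqrt7\,|k_x|\},$$

which avoids the missing wedge. Since $\hat\Phi=O(|k|^{-10})$, Ψ is twice continuously differentiable. It equals $(-\partial_x^2+\partial_z^2/7-\partial_x^2\Delta/400)\Phi$ and vanishes for $r=|\mathbf r|\ge1$. Differentiating gives

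$$\Psi=\psi(r)-\frac{x^2+y^2}{7}A_1-\frac{x^2}{400}\big(400A_1-7A_0+r^2A_{-1}\big),\tag{10}$$

where

$$\psi=\frac67A_2+\Big(\frac{r^2}{7}-\frac1{80}\Big)A_1+\frac{r^2}{400}A_0.$$

The bracket in (10) is non-negative. To see this, put $\tau=1-r^2$ with 0 < r < 1. Comparing coefficients in (8), after removing the factor $(1-r)^6$, gives $22A_1\ge\tau A_0$. Inserting the factor $v/r\ge1$ in the integral for $A_0$ gives $r^2A_{-1}\ge10r^2A_0/\tau$. The bracket is thus at least $(200\tau/11+10/\tau-17)A_0$. This is non-negative because $2\sqrt{2000/11}>17$. Hence Ψ ≤ ψ.

Substituting (8) yields

$$\begin{aligned}6406400\,\psi=(1-r)^5(&10760+53800r+134256r^2+135775r^3+49315r^4\\&-71900r^5-112380r^6-61250r^7-12250r^8).\end{aligned}$$

In particular, $\psi_0=\Psi(0)=269/160160>0.001679$.

**The packing bound.** We use a gauge function in the manner of Blichfeldt[21]. Take the probability density $(105/4\pi)(1-4|\mathbf r|^2)^2$ on the ball $|\mathbf r|\le1/2$. Let G(r) be the mass that it gives to a ball of radius 1/2 centred at distance r from the origin. Integrating over the surface of the moving ball gives, for r ≤ 1,

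$$G'(r)=-210r^2\int_r^1(c-r)^2c\,dc=-\tfrac{35}2r^2(1-r)^3(3+r).$$

So $G=(1-r)^4(1+4r+10r^2+\frac52r^3)$, and G = 0 for r ≥ 1. Open balls of radius 1/2 around the atoms of one structure are disjoint. Therefore $\sum_jG(|\mathbf r-\mathbf r_j|)\le1$ at every point $\mathbf r$.

Put $p=(1-r^2)G$. This function is non-increasing, and p(1/2) > 1/4. Subtraction gives

$$\begin{aligned}6406400(\psi_0p-\psi)=r^2(1-r)^5(&16384-1275r-22415r^2+71900r^3\\&+112380r^4+61250r^5+12250r^6).\end{aligned}$$

The last factor is positive on [0, 1]. For r ≤ 1/2, its two negative terms total less than 6,300. For r ≥ 1/2, we have $71900r^3>22415r^2$ and $16384>1275r$. Consequently $\Psi(\mathbf r)\le\psi_0\,p(|\mathbf r|)$ everywhere.

For a kernel W, write

$$Q_W=\iint W(\mathbf r-\mathbf r')\,d\mu\,d\mu=(2\pi)^{-3}\int\hat W|\hat\mu|^2.$$

Distinct atoms of the same structure contribute nothing to $Q_\Psi$. With $p_{ij}=p(|\mathbf r_i-\mathbf r'_j|)$ and $a_i,a'_j\ge0$, it follows that

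$$\begin{aligned}\frac{Q_\Psi}{\psi_0}&\ge\sum_ia_i^2+\sum_ja_j'^2-2\sum_{i,j}a_ia'_jp_{ij}\\
&=\sum_ia_i^2\Big(1-\sum_jp_{ij}\Big)+\sum_ja_j'^2\Big(1-\sum_ip_{ij}\Big)+\sum_{i,j}(a_i-a'_j)^2p_{ij}.\end{aligned}$$

The bound on G gives $\sum_jp_{ij}\le1-\rho_i^2$, and likewise with the structures exchanged. Every pair has $p_{ij}>1/4$. Thus

$$Q_\Psi\ge\psi_0d^2.\tag{11}$$

We also need an upper bound for $Q_\Phi$. As Φ ≥ 0, we may drop all cross terms except those of pairs. A pair then contributes $\Phi(0)(a-a')^2+2aa'[\Phi(0)-A_3(\rho)]$, and an unpaired atom contributes $\Phi(0)a^2$. Since $\Phi(0)-A_3(\rho)\le A_2(0)\rho^2/2$ and $A_2(0)=3/1144$,

$$Q_\Phi\le d^2/750.\tag{12}$$

Both (11) and (12) remain valid if some cross-sections are zero.

**Finitely many tilt angles.** Let η be 0 or 1/2. Since P ≤ 0 for |k| ≥ 20,

$$Q_\Psi-\eta Q_\Phi\le(2\pi)^{-3}\int_{|k|\le20}(P-\eta)\hat\Phi|\hat\mu|^2.$$

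We use cylindrical coordinates and replace the integral over θ by the trapezoidal rule with the 2n nodes mπ/n. If a 2π-periodic function is analytic and bounded by H in the strip |Im θ| < c, the error of this rule is at most $4\pi H/(e^{2nc}-1)$ (ref. 22, Theorem 3.2). We take c = ln 2 and apply this to $[P(k(\theta))-\eta]\,\hat\mu(k(\theta))\,\hat\mu(-k(\theta))$. The factor $\hat\Phi$ does not depend on θ.

In the strip, $|\mathrm{Im}\,k|\le15$, the Hermitian norm of k is below 30, and $|P-\eta|\le2t^2+1/2$. Equation (7) bounds the product of the two transforms by $2700N_*e^{15D}d^2$. Moreover,

$$(2\pi)^{-3}\int(2t^2+\tfrac12)\hat\Phi=4A_2(0)+\tfrac12\Phi(0)<0.011.$$

The total error is therefore at most $60(D+1)^3e^{15D}4^{-n}d^2$. For n ≥ 12D and D ≥ 15, this is at most $60(D+1)^3e^{-1.63D}d^2<6\times10^{-6}d^2$.

Opposite nodes combine into a plane with $t\in\mathbb R$. On the planes that were not measured, P − η ≤ 0, so they can be dropped. Define

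$$S_n[w]=\frac{\pi}{(2\pi)^3n}\sum_{m\ \text{measured}}\iint|t|\,w(k(\theta_m))\,|\hat\mu(k(\theta_m))|^2\,dt\,dk_y.$$

Writing $(\cdot)_+$ for the positive part, we have proved

$$Q_\Psi-\eta Q_\Phi\le S_n[(P-\eta)_+\hat\Phi]+6\times10^{-6}d^2.\tag{13}$$

Combining this with (11) and (12) gives

$$d^2\le600\,S_n[P_+\hat\Phi],\qquad d^2\le1000\,S_n[(P-\tfrac12)_+\hat\Phi].\tag{14}$$

**Proof of Theorem 1.** With k now a two-dimensional frequency, set

$$\Gamma=\max_{|k|\le20}\ |k|^3\Big(1-\frac{|k|^2}{400}\Big)\frac{\Lambda(|k|/2)^2}{|\hat g(k)|^2}.\tag{15}$$

Equation (9) and Parseval's identity give

$$S_n[P_+\hat\Phi]\le\frac{\pi\Gamma}{241920\,n}\sum_m\|I_m-I'_m\|_2^2.\tag{16}$$

Since 600π/241920 < 1/128, inequality (4) follows from (14).

For the Gaussian probe, put $v=|k|^2$. Then $|\hat g|^{-2}\le e^{v/44}$, because 0.15² < 1/44. We bound the expression in (15) on two ranges.

i) Let v ≤ 256. We have $\Lambda(x)=\prod_i(1-x^2/z_i^2)$, where the positive zeros of $J_{9/2}$ satisfy $z_1>8$, $\sum z_i^{-2}=1/22$ and $\sum z_i^{-4}=1/3146$ (ref. 23, chapter 15). Hence $\Lambda^2\le\exp(-v/44-v^2/50336)$, and the expression is at most $v^{3/2}(1-v/400)e^{-v^2/50336}$. This function is log-concave. At v = 150, its value is below 735 and its logarithmic derivative lies between 0 and 5 × 10⁻⁵. It is therefore below 750 on this range.

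ii) Let 256 ≤ v ≤ 400. The Cauchy–Schwarz inequality in (9) gives

$$\Lambda(x)^2\le945^2\,\frac{x^8+10x^6+135x^4+1575x^2+11025}{x^{18}}\le1.1\times10^9\,v^{-5}.$$

Put w = v − 256. Concavity of the logarithm gives $v^{-7/2}\le2^{-28}e^{-0.0108w}$. The expression is then at most $1380\,e^{0.012w}(144-w)/400<600$.

Thus Γ ≤ 750. ∎

**Uncertainty of the refined coordinates.** Take a structure in the interior of B whose interatomic distances exceed 1. Change each $a_j$ by $\epsilon c_j$ and each $\mathbf r_j$ by $\epsilon\mathbf v_j$. As ε → 0,

$$\frac{Q_\Psi}{\epsilon^2}\to\sum_j\big(\psi_0c_j^2-a_j^2\,\mathbf v_j\cdot\nabla^2\Psi(0)\mathbf v_j\big),\qquad \frac{d^2}{\epsilon^2}\to\sum_j\Big(\frac{c_j^2}4+2a_j^2|\mathbf v_j|^2\Big).$$

By (10), the matrix $-\nabla^2\Psi(0)$ is diagonal, with entries exceeding 0.07737, 0.02146 and 0.00847. Let $\dot I_m$ be the derivative of the image with respect to ε. Equations (13) and (16), with η = 0 and Γ ≤ 750, give

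$$\frac1n\sum_m\|\dot I_m\|_2^2\ge102\sum_j\Big[0.00167c_j^2+a_j^2\big(0.0773v_{jx}^2+0.0214v_{jy}^2+0.0084v_{jz}^2\big)\Big].$$

The counts, rescaled by M/F, have noise covariance at most Mb/F ≤ nb/F. The covariance of linearized least squares is therefore at most b/F times the inverse of the diagonal form on the right. Its diagonal entries give (6).

**From the total error to the worst atom.** The set $S=\{P\ge1/2\}$ is a compact subset of U. Fix a smooth, even function $0\le\hat\kappa\le1$, with compact support in U, that equals 1 within some distance $r_0>0$ of S. Its counterpart for the discrete tilt series is

$$\kappa_n(\mathbf r)=\frac{\pi}{(2\pi)^3n}\sum_{m\ \text{measured}}\iint|t|\,\hat\kappa(k(\theta_m))\,e^{ik(\theta_m)\cdot\mathbf r}\,dt\,dk_y.$$

Let B′ be the ball of radius 0.6D about the origin. Let $\|\cdot\|_*$ be the supremum over B′ of the modulus of a function plus that of its gradient. We claim that

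$$d_\infty\le C\,\|\kappa_n*\mu\|_*.\tag{17}$$

The proof has three steps.

i) Localization. Choose a Schwartz function ω ≥ 0 with ω(0) = 1 and with $\hat\omega$ supported in $|k|\le r_0$. The squared modulus of the transform of a small bump will do. Let $\omega_0$ be ω translated to any atom of X or X′. The measures $\omega_0f$ and $\omega_0f'$ have non-negative weights at the original positions, so (11) and (12) apply to them. Their distance $d_0$ thus satisfies

$$d_0^2\le C\int_S|\widehat{\omega_0\mu}|^2.$$

On S, the transform of $\omega_0\mu$ equals that of $\omega_0\,(\kappa*\mu)$. Parseval's identity then gives $d_0\le C\sup|\kappa*\mu|$.

For the central atom, $d_0$ bounds $a\rho$. If that atom has a partner, $2d_0$ also bounds $|a-a'\omega(\mathbf r'-\mathbf r)|$. Finally, $a'|1-\omega(\mathbf r'-\mathbf r)|\le Ca'\rho'$, which is bounded by centring the window on the partner. Hence $d_\infty\le C\sup|\kappa*\mu|$.

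ii) Large D. The function $\hat\kappa$ vanishes on the unmeasured planes. By Poisson summation in θ, $\kappa_n-\kappa$ is a sum over integers l ≠ 0 of integrals with a fixed smooth amplitude and phase $k(\theta)\cdot\mathbf r-2nl\theta$. For $|\mathbf r|\le1.1D$, the first θ-derivative of the phase has modulus at least $24D|l|-22D\ge2D|l|$. The higher derivatives are at most 22D. Four integrations by parts show that $\kappa_n-\kappa$ and its gradient are at most $CD^{-4}$ in this region.

For $|\mathbf r|\ge0.1D$, the Schwartz function κ and its gradient are also at most $CD^{-4}$. We apply (7), using the first estimate at points of B′ and the second at points outside it. This gives

$$\sup|\kappa*\mu|\le\|\kappa_n*\mu\|_*+CD^{-1}d_\infty.$$

With step i), this proves (17) for D above an absolute constant $D_0$.

iii) Bounded D. Since $(P-\frac12)_+\hat\Phi\le C\hat\kappa$, equations (14) and (7) give

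$$d^2\le C\,S_n[\hat\kappa]=C\int(\kappa_n*\mu)\,d\mu\le CD^{3/2}d\,\|\kappa_n*\mu\|_*.$$

As $d_\infty\le d$, this proves (17) for $D\le D_0$.

**Proof of Theorem 2.** Let $Y_m$ be the counting measure of image m, and let $\Pi_m$ be the projection onto its plane. Define the filter $h_m$ by $\hat h_m=|t|\,\hat\kappa(k(\theta_m))/\hat g$ on the support of $\hat\kappa$, and $\hat h_m=0$ elsewhere. The filtered back-projection is

$$T(\mathbf r)=\frac{M}{2nF}\sum_m\int h_m(\Pi_m\mathbf r-\mathbf w)\Big[dY_m(\mathbf w)-\frac FM\beta_m(\mathbf w)\,d\mathbf w\Big].$$

Its mean is $\kappa_n*f$. Write $Z=T-\kappa_n*f$. By (17), every candidate X′ satisfies

$$d_\infty(X,X')\le C\big(\|\kappa_n*f'-T\|_*+\|Z\|_*\big).\tag{18}$$

We let $\hat X$ minimize $\|\kappa_n*f'-T\|_*$ over structures with cross-sections in the list. A minimizer exists by compactness. Its misfit is at most that of X, so $d_\infty(X,\hat X)\le2C\|Z\|_*$.

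The filters and their derivatives up to order two have $L^2$ and $L^\infty$ norms at most $C/g_0$. At each point, Z and these derivatives are therefore centred Poisson integrals, with variance at most $Cb/(g_0^2F)$ and jumps at most $C/(g_0F)$. Such an integral has cumulant generating function $\int(e^{\zeta h}-1-\zeta h)\,d\nu$, where h is the integrand and ν the intensity. Bernstein's moment bound[24] then shows that its moment norm of order q ≥ 2 is at most

$$\frac C{g_0}\Big(\sqrt{\frac{qb}F}+\frac qF\Big).$$

Take q = L, which exceeds 4. Since bF ≥ L, the first term dominates.

Cover B′ by at most $3D^3$ unit cubes. On each cube, the Sobolev inequality bounds Z and its gradient by the $L^4$ norms of the derivatives up to order two, and hence by their $L^q$ norms. Markov's inequality shows that the supremum on one cube exceeds $(C/g_0)\sqrt{bL/F}$ with probability at most $e^{-2L}$, for a suitable C. As $3D^3e^{-2L}\le\varepsilon$, this proves (5).

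The additional condition on F makes $d_\infty<\gamma/2$. Every cross-section is at least γ, so every atom of either structure has ρ < 1/2 and belongs to a pair. Paired cross-sections differ by less than γ and are therefore equal. The position bound is $\rho_j\le d_\infty/a_j$. ∎

**Smaller tilt ranges.** Let $0<\alpha<\arctan\sqrt7$ and $\lambda=\sqrt7\cot\alpha$. Replace (2) by n ≥ 12λD and $\hat g\ne0$ for |k| ≤ 20λ.

Stretching x by λ preserves the minimum distance. Thus (11) and (12) hold for the kernels $\Psi(\lambda x,y,z)$ and $\Phi(\lambda x,y,z)$, with the distance $d_\lambda$ of the stretched structures. We have $d^2\le2d_\lambda^2$, because no ρ decreases, and a pair broken by the stretch has ρ ≥ 1/2 for both atoms.

The transform of the stretched Ψ is positive only where |k| < 20λ and $|k_z|<|k_x|\tan\alpha$. Both stretched kernels are supported in the unit ball, so their transforms are entire, with bounds in the strip that depend only on α. The quadrature error is therefore at most $C_\alpha D^3e^{15\lambda D}4^{-n}d^2$. The remaining steps are unchanged. Theorems 1 and 2 thus hold for D above a threshold depending on α, with constants depending on α and the probe.

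**Proof of Theorem 3.** i) Take a face-centred cubic lattice with nearest-neighbour distance 1, and its translate by a vector $\mathbf v$ of length 1/2. Give a site $\mathbf r$ the cross-section $\chi(\mathbf r/D)$, where χ ≥ 0 is a smooth, non-zero bump supported in $|\mathbf r|<1/2$. Omit sites of zero weight. Every ρ is at least 1/2, so $d^2$ grows as $D^3$. Poisson summation over the reciprocal lattice gives

$$\hat\mu(k)=\sqrt2\,D^3\sum_{\mathbf q}(1-e^{-i\mathbf q\cdot\mathbf v})\,\hat\chi(D(k-\mathbf q)).$$

The term $\mathbf q=0$ vanishes, and all other terms have $|\mathbf q|\ge2\pi\sqrt{3/2}>K$. Hence every image difference tends to zero faster than any power of 1/D.

ii) On the circle of diameter D in the plane y = 0, place n equal atoms at polar angles $\pi/2n+2\pi j/n$. Place the atoms of the second structure at the negatives of these angles. The spacing within each structure is $D\sin(\pi/n)$, which is at least 1 when 2 ≤ n ≤ 3D and D ≥ 15. The distance between the structures is $D\sin(\pi/2n)\ge1/2$. At tilt mπ/n, the projected coordinates are

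$$\frac D2\cos\Big[\frac{\pi}{2n}+\frac{(2j\mp m)\pi}{n}\Big],$$

with one sign for each structure. Shifting j by m maps one list onto the other, so the images coincide.

iii) The Kullback–Leibler divergence of the data of a modified structure from those of X is at most

$$\frac FM\sum_m\int\frac{(I'_m-I_m)^2}{I_m}.$$

This is at most $F\gamma^2\|g\|_2^2/b_0$ for a substitution, and at most $9Fa^2s^2\|\nabla g\|_2^2/b_0$ for a displacement by 3s. A successful method reveals which of the $N_0$ atoms was modified. For displacements, this holds because 3s > 2s and 1 − 3s > 2s, so that no estimate lies within s of two of the modified structures.

By Fano's inequality[25], the average probability of choosing correctly among $N_0$ hypotheses is at most $(\mathcal K+\ln2)/\ln N_0$, where $\mathcal K$ is their mean divergence from any fixed distribution. A success probability of 1/2 thus requires $\mathcal K\ge\frac12\ln(N_0/4)$, which gives both bounds. ∎
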